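\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Measure of maximum diversity]{The support of the measure of maximum diversity on balls in $\R^N$, $N\ge4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Equilibrium measure, Maximum diversity, Bessel potential, Obstacle problem, Rotational symmetry}
\subjclass[2020]{Primary 31B15; Secondary 35R35, 51F99, 94A17}

\begin{abstract}
For a ball in $\R^N$, we study the probability measure of least energy for the kernel $e^{-r}$, known as the measure of maximum diversity. Leinster and Roff conjectured that it is carried by finitely many concentric spheres, and the question has remained open for $N\ge4$. We show that the conjecture fails in each of these dimensions: for all large radii, the support contains a solid ball and also infinitely many isolated spheres. Unless $N\equiv2\pmod4$, we find all the possible forms of the support. The proof reduces the problem to the half-line, where an iterated Laplacian of the kernel is convex on either side of the charge.
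\end{abstract}

\maketitle

\section{Introduction}

For a non-empty compact set $A\subset\R^N$, let $\M(A)$ be the class of probability measures on $A$. The {\em exponential energy} of $\mu\in\M(A)$ is
$$
I(\mu):=\iint e^{-|x-y|}\,d\mu(x)\,d\mu(y),
$$
and the {\em maximum diversity} of $A$ is
$$
D(A):=1/\inf\{I(\mu)\mid\mu\in\M(A)\}.
$$
The infimum is attained by a unique measure $\mu_A$. Leinster and Roff \cite{LR} proved that this one measure maximizes every member of a one-parameter family of entropies on $A$. Meckes \cite{M} identified $D(A)$ with a multiple of a Bessel capacity. If signed measures are admitted, one obtains instead the {\em magnitude} of $A$, which can be computed for balls of odd dimension \cite{BC}. The restriction to positive measures makes the support of $\mu_A$ an unknown of the problem.

Let $B_R$ be the open ball of radius $R$ centered at the origin, and write $\mu_R:=\mu_{\overline B_R}$. Leinster and Roff \cite[Section 10, Question (2)]{LR} asked for $\mu_R$, and conjectured that its support is a finite union of concentric spheres whose number depends on $R$. Dajani \cite{D} recently solved the problem for $N=2$ and $N=3$. In those dimensions the support is $\partial B_R$ up to a threshold, and beyond the threshold it is $\overline B_a\cup\partial B_R$ for some $0<a<R$. His argument uses $N\le3$ in an essential way. For $N=4,5$ he reports computations that behave differently, with interior spheres appearing one at a time as the conjecture suggests.

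Our approach comes from the work of Hardin, Saff and Stahl \cite{HSS} on logarithmic equilibrium on sets of revolution. They average the kernel over the rotations and then locate the support from two properties of the reduced kernel. It is monotone along rays, and it is convex on either side of the charge, which restricts what the potential can do in a gap of the support. For our kernel these properties appear after $1-\Delta$ has been applied $\lfloor N/2\rfloor$ times, and we carry them back to the potential by counting sign changes. For $N=2,3$ the auxiliary potential obtained in this way is the one used in \cite{D}.

In this paper we decide the conjecture for every $N\ge4$. For each $R$, either the support of $\mu_R$ consists of finitely many spheres, or its outer part is an infinite sequence of isolated spheres, with radii $R=r_0>r_1>\cdots$ decreasing to a limit $a\ge0$ (Theorem~\ref{dichotomy}). The second case occurs for all large $R$, and the support then contains a ball of radius $R-O(1)$ as well (Corollary~\ref{largeR}). So the conjecture is false, and the configuration found in \cite{D} never occurs for $N\ge4$. If $N\not\equiv2\pmod4$, then in the second case
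\begin{equation}\label{shape}
\supp\mu_R=\overline B_a\cup\bigcup_{k=0}^\infty\partial B_{r_k},
\end{equation}
and for odd $N$ the density on $B_a$ is constant (Theorem~\ref{core}). For $N\equiv2\pmod4$ we do not prove that all of $B_a$ is filled. The conjectured picture is correct below a finite critical radius, and the number of spheres tends to infinity as that radius is approached (Theorem~\ref{critical}). Along the way we show that, for an arbitrary compact set $A$, the support of $\mu_A$ contains every point of $A$ whose distance from the boundary exceeds a dimensional constant (Theorem~\ref{deep}).

Infinite sequences of contact points are known in optimal control. An example of Robbins \cite{R}, with a state constraint of third order, is formally the local model of our problem when $N=5$. The counting of sign changes is classical (see \cite{K}). Section~\ref{large} adapts the weighted energy method that Bidaut-V\'eron \cite{BV} and Bernis \cite{B} used to obtain compactly supported solutions of higher order differential problems.

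\section{Preliminaries}

Throughout, $N\ge4$ and
$$
s:=\frac{N+1}2,\qquad j:=\lfloor N/2\rfloor\ge2,\qquad\beta:=s-j .
$$
Thus $\beta=1$ for odd $N$ and $\beta=1/2$ for even $N$. We identify a radial function with a function of $r=|x|$, and we write $\langle x\rangle:=(1+|x|^2)^{1/2}$. The letters $C$ and $c$ denote positive constants that depend only on $N$.

For $\alpha>0$, the {\em Bessel kernel} $G_\alpha$ is the function with Fourier transform $\langle\xi\rangle^{-2\alpha}$. It is positive, radial, smooth away from the origin and exponentially decaying, and it has integral $1$. Near the origin it is comparable to $|x|^{2\alpha-N}$, to $\log(1/|x|)$ or to $1$, according as $2\alpha<N$, $2\alpha=N$ or $2\alpha>N$ (see \cite{AS}). With $c_N$ equal to $N!$ times the volume of the unit ball,
\begin{equation}\label{Gs}
G_s(x)=\frac{e^{-|x|}}{c_N},\qquad G_{s-1}(x)=\frac{N-1}{|x|}\,G_s(x).
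\end{equation}

Since $G_s$ is continuous and has a positive Fourier transform, $\mu_A$ exists and is unique. It is convenient to normalize it by
$$
\nu:=c_ND(A)\,\mu_A,\qquad U:=G_s*\nu,\qquad u:=U-1 .
$$
Put $L:=(1-\Delta)^s$. Then the variational conditions for $\mu_A$ take the form
\begin{equation}\label{frost}
Lu=\nu-1,\qquad u\ge0\ \text{ on }A,\qquad u=0\ \text{ on }\supp\nu .
\end{equation}

\begin{lemma}\label{basic}
For every $A$ and all $x,y\in\R^N$ we have
$$
\nu(x+B_1)\le C,\qquad|u(x)|\le C,\qquad|u(x)-u(y)|\le C|x-y| .
$$
\end{lemma}

\begin{proof}
If $p\in\supp\nu$, then $1=U(p)\ge e^{-2}\nu(p+B_2)/c_N$. This gives the first bound, and the second follows by summing over unit cubes. The third follows from the second, because $U(x)\le e^{|x-y|}U(y)$.
\end{proof}

For $\kappa\ge1$, let $Y_\kappa(x):=\kappa^{N-2}G_1(\kappa x)$ be the kernel of $(\kappa^2-\Delta)^{-1}$. We have
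\begin{equation}\label{mix}
G_\beta=\int Y_\kappa\,d\omega(\kappa),
\end{equation}
where $\omega$ is the unit mass at $1$ for odd $N$, and $d\omega=\frac2\pi\kappa(\kappa^2-1)^{-1/2}d\kappa$ on $(1,\infty)$ for even $N$. (For even $N$, take Fourier transforms.) The operator $L$ is convolution with a distribution $\mathcal L$, which is $(1-\Delta)^{j+1}\delta_0$ for odd $N$ and $(1-\Delta)^{j+1}G_{1/2}$ for even $N$. In both cases $\mathcal L$ agrees away from the origin with the function
\begin{equation}\label{ell}
\ell:=\int(1-\kappa^2)^{j+1}Y_\kappa\,d\omega(\kappa).
\end{equation}
Hence $\ell=0$ for odd $N$, and in general
\begin{equation}\label{ellbound}
|\ell(x)|\le C|x|^{-2N-1},\qquad|\ell(x)|\le Ce^{-|x|/2}\quad(|x|\ge1).
\end{equation}

\section{Reduction to the half-line}

In this section and the next two, $A=\overline B_R$. By uniqueness, $\nu$ is invariant under rotations. Let $\bar\nu$ be its image under $x\mapsto|x|$, and put
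$$
S=S_R:=\supp\bar\nu\subset[0,R].
$$
We write $\sigma_t$ for the uniform probability measure on $\partial B_t$.

\subsection{The reduced potentials}

For $0\le k\le j$ define
$$
W_k:=G_{s-k}*\nu,\qquad u_k:=W_k-1,\qquad W:=W_j .
$$
These functions are radial and lower semicontinuous. We have $u_0=u$, and $(1-\Delta)u_k=u_{k+1}$ in the sense of distributions for $k<j$.

Let $k<j$. Then $G_{s-k}(x)\le C|x|^{2-N}$. This singularity is uniformly integrable over spheres, so $W_k$ is continuous on $(0,\infty)$. The mean of $|x-y|^{2-N}$ over $|y|=t$ is at most $t^{2-N}$, and $t^{2-N}$ is bounded on $(0,R]$ by a multiple of $G_\beta(t)$. By dominated convergence,
\begin{equation}\label{origin}
\text{if $W(0)<\infty$, then $u_k$ is continuous at $0$ for every $k<j$.}
\end{equation}

Let $\varphi_\kappa(r)$ be the mean of $e^{\kappa x_1}$ over $\partial B_r$. This is the regular radial solution of $\Delta\varphi_\kappa=\kappa^2\varphi_\kappa$ with $\varphi_\kappa(0)=1$, and it is a power series in $r$ with nonnegative coefficients. Write $\varphi:=\varphi_1$. Green's formula on $B_r$ gives, for $k<j$ and $r>0$,
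\begin{equation}\label{flux}
F_k(r):=r^{N-1}\varphi(r)^2\Bigl(\frac{u_k}\varphi\Bigr)'(r)=-\int_0^ru_{k+1}(t)\,\varphi(t)\,t^{N-1}\,dt .
\end{equation}
We set $F_k(0):=0$. It follows that $u_{j-1}\in C^1(0,\infty)$, and therefore $u\in C^{2j-1}(0,\infty)$.

Part (a) of the next lemma is due to Dajani \cite{D}.

\begin{lemma}\label{ends}
\begin{enumerate}
\item[(a)] The radius $R$ is an isolated point of $S$. Moreover $u'(R)<0$, $u<0$ on $(R,\infty)$, and $u'=0$ on $S\cap(0,R)$.
\item[(b)] We have $\nu(\{0\})=0$ and $U\in H^{s+1}(\R^N)$.
\item[(c)] If $R\le(N-1)/2$, then $S=\{R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $r>0$ with $r\ge\max S$, and $x=(r,0,\dots,0)$,
$$
u'(r)=-\int G_s(x-y)\,\frac{r-y_1}{|x-y|}\,d\nu(y)<0 .
$$
Since $u(\max S)=0\le u(R)$, this forces $\max S=R$. The remaining assertions follow from (\ref{frost}).

(b) Suppose that $0\in S$ and $W_1(0)>1$. Then $u_1>0$ near $0$, so $u/\varphi$ decreases from the value $0$ by (\ref{flux}). This contradicts (\ref{frost}). Hence $W_1(0)<\infty$, whether or not $0\in S$. By (\ref{Gs}), $\int t^{-1}d\bar\nu(t)<\infty$, and there is no mass at the origin. As $|x|^{-1}$ is superharmonic, $W_1\le C\int t^{-1}d\bar\nu(t)$ everywhere. Therefore $\int W_1\,d\nu<\infty$, and by Plancherel's theorem this integral is a multiple of $\|U\|^2_{H^{s+1}}$.

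(c) By (\ref{Gs}), $\Delta U=U-W_1<0$ in $B_R$. So $u$ is strictly decreasing on $[0,R]$.
\end{proof}

\subsection{Properties of the reduced kernel}

Averaging $G_\beta$ over rotations, we get
$$
W(r)=\int K(r,t)\,d\bar\nu(t),\qquad K(r,t):=(G_\beta*\sigma_t)(r).
$$
The mean value property for the equation $\Delta=\kappa^2$ shows that
\begin{equation}\label{mean}
(Y_\kappa*\sigma_t)(r)=\varphi_\kappa(\min\{r,t\})\,Y_\kappa(\max\{r,t\}),
\end{equation}
and $K(r,t)$ is the integral of this expression against $\omega$. Hence $K(\cdot,t)$ is strictly decreasing on $(t,\infty)$, and $K(r,t)\uparrow K(t,t)$ as $r\downarrow t$. On either side of $t$ we have $\Delta_rK\ge K>0$, so that $K$ is a strictly convex function of $r^{2-N}$ there. For even $N$ we also have $K(t,t)=\infty$, since $G_{1/2}$ has the singularity $|x|^{1-N}$. We record the consequences for $W$.

\begin{lemma}\label{Wprop}
\begin{enumerate}
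\item[(a)] $W$ is strictly decreasing on $(R,\infty)$.
\item[(b)] Suppose that $0\le a<b$, $S\cap(a,b)=\emptyset$ and $W(a)\le1$. Then $u_j$ is not constant on $(a,b)$. If $u_j(r)>0$ for some $r\in(a,b)$, then $u_j>0$ on $[r,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the monotonicity of $K$. In (b), $W$ is smooth on $(a,b)$ with $\Delta W>0$, so it has no local maximum there. We have $W(r)\to W(a)$ as $r\downarrow a$, by monotone convergence for the mass on $[0,a]$ and by continuity for the mass on $[b,R]$. If $u_j(r)>0\ge u_j(r')$ with $r<r'<b$, then $u_j$ would attain its maximum over $[a,r']$ at an interior point.
\end{proof}

\section{Convexity}

We call $a\in[0,R]$ a {\em flat radius} if
$$
u_k(a)=F_k(a)=0\quad(0\le k<j)\qquad\text{and}\qquad W(a)\le1 .
$$
For $a>0$, the first conditions say that $u$ and its first $2j-1$ derivatives vanish at $a$. By Lemma~\ref{ends}(a), $R$ is not flat.

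\begin{lemma}\label{accflat}
Every accumulation point of $S$ is a flat radius.
\end{lemma}

\begin{proof}
The zeros of $u_0$ accumulate at such a point $a$ from at least one side. Suppose that the zeros of $u_k$ do so, where $k<j$. By Rolle's theorem the zeros of $F_k$ accumulate at $a$ from the same side. By (\ref{flux}),
\begin{equation}\label{meanzero}
\int_Ju_{k+1}(t)\,\varphi(t)\,t^{N-1}\,dt=0
\end{equation}
for a sequence of disjoint intervals $J$ that tend to $a$ from that side. If $k+1<j$, then $u_{k+1}$ is continuous and has a zero in each $J$, so the induction continues. If $k+1=j$, then each $J$ contains a point where $W\le1$, and lower semicontinuity gives $W(a)\le1$. The other conditions follow by continuity, using (\ref{origin}) when $a=0$.
\end{proof}

We shall use the following form of Rolle's theorem. Let $g\not\equiv0$ be locally absolutely continuous on $(a,b)$, where $b\le\infty$, and suppose that it has at least $n\ge0$ sign changes. If $g(a+)=0$, then $g'$ has at least $n$ sign changes. If $g(a+)=g(b-)=0$, then $g'$ has at least $n+1$.

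\begin{lemma}\label{nogap}
Every flat radius $a$ is a limit of points of $S\cap(a,R]$.
\end{lemma}

\begin{proof}
Otherwise there is $b\in S$ with $b>a$ and $S\cap(a,b)=\emptyset$. By Lemma~\ref{Wprop}(b), $u$ does not vanish identically on $(a,b)$, and $u_j$ has at most one sign change there, from negative to positive. For every $k<j$, both $u_k/\varphi$ and $F_k$ tend to $0$ as $r\downarrow a$.

Suppose first that $b<R$. Then $u(b)=u'(b)=0$, so $u/\varphi$ and $F_0$ vanish at both ends of $(a,b)$. By (\ref{flux}), $F_0$ has at least one sign change on $(a,b)$, and $u_1$ has at least two. The vanishing at $a$ passes these two sign changes from $u_k$ to $F_k$, and from $F_k$ to $u_{k+1}$. So $u_j$ has at least two sign changes on $(a,b)$, which is a contradiction.

Now suppose that $b=R$, and work on $(a,\infty)$. By both parts of Lemma~\ref{Wprop}, $u_j$ has at most two sign changes on this interval. By Lemma~\ref{ends}(a), $u$ has one. For $k<j$, the function $u_k/\varphi$ vanishes at infinity as well as at $a$. Hence $F_k$, and with it $u_{k+1}$, has at least one sign change more than $u_k$. It follows that $u_j$ has at least $j+1\ge3$ sign changes, which is again a contradiction.
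\end{proof}

\noindent{\bf Remark:}
For $N=2,3$ we would have $j=1$, and the last count would give no contradiction. The case $b=R$ is then exactly the configuration found in \cite{D}.

\begin{theorem}\label{dichotomy}
Let $N\ge4$ and $R>0$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $\mu_R$ is a finite convex combination of measures $\sigma_t$ with $0<t\le R$.
\item[(ii)] There are $a\in[0,R)$ and a sequence $R=r_0>r_1>\cdots$ with limit $a$ such that $S\cap(a,R]=\{r_k\mid k\ge0\}$. Each sphere $\partial B_{r_k}$ carries positive mass.
\end{enumerate}
Case {\rm(ii)} holds if and only if there is a flat radius. In either case, the inner end of every gap between two points of $S$ is an isolated point of $S$.
\end{theorem}

\begin{proof}
If $S$ is finite, then (i) holds by Lemma~\ref{ends}(b), and there is no flat radius by Lemma~\ref{nogap}. If $S$ is infinite, let $a$ be its largest accumulation point. Then $a$ is flat by Lemma~\ref{accflat}, so it is a limit of points of $S\cap(a,R]$ by Lemma~\ref{nogap}. These points are isolated, hence they are atoms of $\bar\nu$, and they form a sequence as in (ii). The same two lemmas show that the inner end of a gap cannot be an accumulation point.
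\end{proof}

\section{The central ball}

We now examine the part of the support inside $B_a$. For odd $N$ the operator $L$ is local, and the argument is short. For even $N$ the exterior of $B_a$ acts on the interior through the kernel $\ell$. If $N\equiv0\pmod4$, this action has a monotonicity property that lets us rule it out by a dilation.

\begin{theorem}\label{core}
Let $N\ge4$ with $N\not\equiv2\pmod4$, and suppose that case {\rm(ii)} of Theorem~\ref{dichotomy} holds. Then the support is given by {\rm(\ref{shape})}, and
$$
\mu_R=\frac1{c_ND(\overline B_R)}\Bigl(f\,\mathbf 1_{B_a}\,dx+\sum_{k=0}^\infty q_k\sigma_{r_k}\Bigr),\qquad q_k>0 .
$$
Here $f$ is smooth and positive on $B_a$, and $f\equiv1$ if $N$ is odd.
\end{theorem}

\begin{proof}
For $a=0$ this follows from Lemma~\ref{ends}(b), so let $a>0$. Put $v:=u\mathbf 1_{B_a}\ge0$ and $z:=u-v$. Since $a$ is flat, $v$ is of class $C^{2j-1}$ near $\partial B_a$. As $2j-1\ge j+1$, Lemma~\ref{ends}(b) shows that $v\in H^{j+1}(\R^N)\subset H^s(\R^N)$. Let $E:=\langle v,Lv\rangle$. We shall show that $E=0$.

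The function $f:=1+Lz=1+\ell*z$ is smooth in $B_a$, and $Lv=\nu-f$ there. For $\lambda>1$, the function $v_\lambda(x):=v(\lambda x)$ has compact support in $B_a$. Hence
\begin{equation}\label{test}
\langle v_\lambda,Lv\rangle=\int v_\lambda\,d\nu-\lambda^{-N}\int_{B_a}v(x)f(x/\lambda)\,dx .
\end{equation}
The left side tends to $E$ as $\lambda\downarrow1$. The function $v$ is Lipschitz and vanishes on $S$, and $v'=0$ on $S\setminus\{0\}$. By bounded convergence,
\begin{equation}\label{small}
\int v_\lambda\,d\nu=o(\lambda-1).
\end{equation}
If $N$ is odd, then $f\equiv1$. We obtain $E=-\int v\le0$, and so $v=0$.

Let $N\equiv0\pmod4$, so that $j$ is even. By (\ref{ell}) and (\ref{mean}), for $r<a$,
$$
f(r)=1-\int c(\kappa)\varphi_\kappa(r)(\kappa^2-1)^{j+1}\,d\omega(\kappa),\qquad c(\kappa):=\int_{|y|>a}u\,Y_\kappa\,dy .
$$
Sturm comparison shows that $-Y_\kappa'/Y_\kappa$ increases with $\kappa$. Thus $Y_\kappa(t)/Y_\kappa(R)$ increases with $\kappa$ for $t<R$, where $u\ge0$, and decreases with $\kappa$ for $t>R$, where $u<0$. It follows that $c(\kappa)/Y_\kappa(R)$ is increasing. It is positive for large $\kappa$, because $u>0$ just inside $R$. So there is $\kappa_0\ge1$ such that $(\kappa-\kappa_0)c(\kappa)\ge0$ for all $\kappa\ge1$, and
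$$
(\Delta-\kappa_0^2)f=-\kappa_0^2-\int(\kappa^2-\kappa_0^2)\,c(\kappa)\,\varphi_\kappa\,(\kappa^2-1)^{j+1}\,d\omega(\kappa)<0 .
$$
With $\psi:=\varphi_{\kappa_0}$, Green's formula now shows that
\begin{equation}\label{ratio}
f/\psi\ \text{ is strictly decreasing on }[0,a).
\end{equation}

In particular, the positive part of $f$ is bounded and its negative part is nondecreasing. We may therefore let $\lambda\downarrow1$ in (\ref{test}), and we find $\int vf\,dx=-E$.

Suppose that $E>0$. Then there is $r_*\in[0,a)$ such that $f>0$ on $[0,r_*)$ and $f<0$ on $(r_*,a)$. Since $\psi$ has nonnegative Taylor coefficients, $\log\psi$ is an increasing convex function of $\log r$. Hence $\vartheta(r):=\psi(r/\lambda)/\psi(r)$ is nonincreasing and at most $1$. By (\ref{ratio}),
$$
f(r/\lambda)\ge\vartheta(r)f(r)\ge\vartheta(r_*)f(r)\qquad(0\le r<a).
$$
Thus $\int v(x)f(x/\lambda)\,dx\ge-\vartheta(r_*)E\ge-E$, and (\ref{test}) and (\ref{small}) give
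$$
\langle v_\lambda,Lv\rangle\le\lambda^{-N}E+o(\lambda-1).
$$
The map $\lambda\mapsto v_\lambda$ is differentiable with values in $H^j$, and $Lv\in H^{-j}$. Differentiating at $\lambda=1$, we obtain $\langle x\cdot\nabla v,Lv\rangle\le-NE$. On the other hand, with $m(\xi):=\langle\xi\rangle^{2s}$,
$$
\langle x\cdot\nabla v,Lv\rangle=\frac1{(2\pi)^N}\int\Bigl(\frac12\,\xi\cdot\nabla m-\frac N2\,m\Bigr)|\hat v|^2\,d\xi\ge-\frac N2E .
$$
(The identity follows by integration by parts for smooth $v$, and then by density.) These two inequalities contradict $E>0$. So $v=0$ in this case too.

It follows that $\nu=f\,dx$ in $B_a$. In particular $f\ge0$, and for even $N$ we get $f>0$ from (\ref{ratio}).

It remains to show that $\nu(\partial B_a)=0$. For even $N$ this holds because $K(a,a)=\infty$ and $W(a)\le1$. For odd $N$, the function $W$ is continuous on $(0,\infty)$, it satisfies $(1-\Delta)W=\nu$, and it equals $1$ on $B_a$. For almost every $r>a$ we have
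$$
|\partial B_r|\,W'(r)=\int_{B_r}W\,dx-\nu(B_r),
$$
and the right side tends to $-\nu(\partial B_a)$ as $r\downarrow a$. If this limit were negative, then $u_j$ would be negative just to the right of $a$. That is excluded by (\ref{meanzero}), since $r_k\downarrow a$.
\end{proof}

\section{Equilibrium in the limit $R\to\infty$}\label{large}

So far, case (ii) of Theorem~\ref{dichotomy} might never occur. We now show that $u$ vanishes identically far from the boundary. Symmetry plays no role here, so $A$ is again an arbitrary non-empty compact set. Put $\delta(x):=\dist(x,\R^N\setminus A)$.

\subsection{A weighted energy inequality}

For $h>0$ and $x_0\in\R^N$, let
$$
\eta(x):=\exp\bigl(-\langle(x-x_0)/h\rangle\bigr)
$$
and
$$
T_h(x):=\frac{|u(x)|}{h^{N+1}}+\int_{|y-x|\ge h/2}\frac{|u(y)|}{|y-x|^{2N+1}}\,dy .
$$

\begin{lemma}\label{weighted}
There is a constant $C_1$, depending only on $N$, such that for all $h$ and $x_0$,
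$$
\int\eta^2u\,dx\le C_1\int\eta^2\,|u|\,T_h\,dx .
$$
\end{lemma}

\begin{proof}
Fix $\theta\in C_c^\infty(B_1)$ with $0\le\theta\le1$ and $\theta=1$ on $B_{1/2}$. Let $P_h$ be convolution with $\theta(\cdot/h)\mathcal L$. We first show that
\begin{equation}\label{garding}
\int\eta^2g\,P_hg\,dx\ge-Ch^{-N-1}\int\eta^2g^2\,dx
\end{equation}
for every real smooth function $g$ that is bounded together with its derivatives.

The function $\theta(Z)\exp(\langle X-Z\rangle-\langle X\rangle)$ has bounded derivatives of all orders, it has compact support in $Z$, and it equals $1$ at $Z=0$. So it can be written as $\int b(X,\zeta)e^{i\zeta\cdot Z}d\zeta$, where $\int b(X,\zeta)\,d\zeta=1$ and each $X$-derivative of $b$ decreases rapidly in $\zeta$, uniformly in $X$. Put $w:=\eta g$, $X:=(x-x_0)/h$ and $m(\xi):=\langle\xi\rangle^{N+1}$. Writing $\mathrm D:=-i\nabla$, we have
$$
\eta P_hg-Lw=\int b(X,\zeta)\bigl(m(\mathrm D-\zeta/h)-m(\mathrm D)\bigr)w\,d\zeta .
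$$
With $\Lambda(\xi):=(1+h^{-2}+|\xi|^2)^{1/2}$, the mean value theorem gives
$$
|m(\xi-\zeta/h)-m(\xi)|\le Ch^{-1}\langle\zeta\rangle^{N+1}\Lambda(\xi)^N .
$$
Multiplication by $b(X,\zeta)$ is bounded for the norm $\|\Lambda(\mathrm D)^t\cdot\|_2$, with a bound that is independent of $h$ and decreases rapidly in $\zeta$. For $t=0$ and $t=N$ this follows from the Leibniz rule, and for $t=N/2$ by interpolation. Therefore
\begin{align*}
|\langle w,\eta P_hg-Lw\rangle|&\le Ch^{-1}\|\Lambda(\mathrm D)^{N/2}w\|_2^2\\
&\le\langle w,Lw\rangle+Ch^{-N-1}\|w\|_2^2,
\end{align*}
where the last step is Young's inequality applied to the multiplier. This proves (\ref{garding}).

Now apply (\ref{garding}) to mollifications of $u$. They converge uniformly to $u$, and
$$
P_hu=\nu-1-\bigl((1-\theta(\cdot/h))\ell\bigr)*u .
$$
Since $\int\eta^2u\,d\nu=0$, the lemma follows in the limit from (\ref{ellbound}).
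\end{proof}

\subsection{The support far from the boundary}

\begin{theorem}\label{deep}
There is a constant $\rho_N$ with the following property. For every compact set $A\subset\R^N$, the potential $U$ equals $1$ on the open set $\{\delta>\rho_N\}$, and $\mu_A$ has there a smooth density $f/(c_ND(A))$. If $N$ is odd, then $f\equiv1$. If $N$ is even, then $|f-1|\le Ce^{-\delta/4}\le1/2$. In particular, $\{\delta>\rho_N\}\subset\supp\mu_A$.
\end{theorem}

\begin{proof}
For $t>0$ let $M(t):=\sup\{u(x)\mid\delta(x)\ge t\}\ge0$, with $M(t):=0$ if the set is empty. By Lemma~\ref{basic}, $T_h\le Ch^{-N-1}$. So we can fix $h_0\ge1$, depending only on $N$, such that $C_1T_{h_0}\le1/2$ everywhere.

We claim that if $t>0$, $0<h\le h_0$, $d\ge h$, and $C_1T_h\le1/2$ on $\{\delta\ge t\}$, then
\begin{equation}\label{step}
M(t+d)\le C_2h^{-1}\exp\Bigl(-\frac d{(N+1)h}\Bigr).
\end{equation}
Indeed, let $\delta(x_0)\ge t+d$. The set $\{\delta\ge t\}$ contains $x_0+B_d$, and $u\ge0$ on it. By Lemma~\ref{weighted},
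$$
\frac12\int_{\{\delta\ge t\}}\eta^2u\,dx\le Ch^{-N-1}\int_{|x-x_0|\ge d}\eta^2\,dx\le Ch^{-1}e^{-d/h}.
$$
By Lemma~\ref{basic}, $u\ge u(x_0)/2$ on a ball about $x_0$ of radius $chu(x_0)\le h$. So the left side is at least $ch^Nu(x_0)^{N+1}$, and (\ref{step}) follows.

Taking $h=h_0$ and $t=1$, we see that $M(t)\to0$ as $t\to\infty$, uniformly in $A$. Let $d_0\in(0,1)$ be a small constant, to be fixed below. Choose $t_0\ge1+1/d_0$, depending only on $N$ and $d_0$, such that $M(t_0-1/d_0)\le d_0^{2N+3}$. Put
$$
d_k:=2^{-k}d_0,\qquad t_{k+1}:=t_k+2d_k .
$$
We prove by induction that $M(t_k)\le d_k^{2N+3}$.

Assume this up to the index $k$. Let $h:=d_k^2$, and let $\delta(x)\ge t_k+d_k$. We split the integral in $T_h(x)$ according to the value of $\delta(y)$. Points with $t_i\le\delta(y)<t_{i+1}$, where $i<k$, lie at distance at least $d_{i+1}$ from $x$. Points with $\delta(y)<t_0$ lie at distance at least $d_0$, and points with $\delta(y)<t_0-1/d_0$ at distance at least $1/d_0$. Hence
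$$
T_h(x)\le C\Bigl(\frac{M(t_k)}{d_k^{2N+2}}+\sum_{i<k}\frac{M(t_i)}{d_{i+1}^{N+1}}+\frac{M(t_0-1/d_0)}{d_0^{N+1}}+d_0^{N+1}\Bigr)\le C_3d_0,
$$
where $C_3$ depends only on $N$. We fix $d_0$ so small that $C_1C_3d_0\le1/2$ and
$$
C_2d^{-2}\exp\Bigl(-\frac1{(N+1)d}\Bigr)\le\Bigl(\frac d2\Bigr)^{2N+3}\qquad(0<d\le d_0).
$$
Then (\ref{step}), with $t=t_k+d_k$ and $d=d_k$, completes the induction.

Thus $u=0$ on $\{\delta\ge t_0+4d_0\}$. On $\{\delta>t_0+4d_0\}$ we have $\nu=1+Lu=1+\ell*u$. The theorem now follows from (\ref{ellbound}) and Lemma~\ref{basic}, if $\rho_N$ is large enough.
\end{proof}

Combining this with Theorem~\ref{dichotomy}, we disprove the conjecture of Leinster and Roff in every dimension $N\ge4$.

\begin{corollary}\label{largeR}
Let $N\ge4$ and $R>\rho_N$. Then case {\rm(ii)} of Theorem~\ref{dichotomy} holds. The support of $\mu_R$ contains a largest closed ball $\overline B_{a_0}$, and $R-\rho_N\le a_0\le a<R$. It also contains infinitely many isolated spheres whose radii decrease to $a_0$.
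\end{corollary}

\begin{proof}
By Theorem~\ref{deep}, $[0,R-\rho_N]\subset S$. Let $a_0$ be the largest number with $[0,a_0]\subset S$. It is an accumulation point of $S$, so $a_0\le a$, and by Lemmas~\ref{accflat} and~\ref{nogap} it is a limit from the right of points of $S$. By maximality, it is also a limit from the right of points outside $S$. So it is a limit of inner ends of gaps, and these are isolated in $S$ by Theorem~\ref{dichotomy}.
\end{proof}

Leinster and Roff \cite[Theorem 9.9]{LR} showed that at large scales $\mu_A$ converges weak-star to normalized Lebesgue measure. Theorem~\ref{deep} gives a stronger mode of convergence, which was observed in \cite{D} for the ball in $\R^3$.

\begin{corollary}
Suppose that $A$ has positive volume and that $\partial A$ has volume zero. Then the total variation distance between $\mu_{tA}$ and normalized Lebesgue measure on $tA$ tends to $0$ as $t\to\infty$. If $A$ is convex, this distance is $O(1/t)$.
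\end{corollary}

\begin{proof}
Let $\nu$ correspond to $tA$. We use Theorem~\ref{deep} where $\delta>\rho_N$, and the first bound of Lemma~\ref{basic} elsewhere. They show that the total variation of $\nu-\mathbf 1_{tA}\,dx$ is at most
$$
Ct^N\int_{\R^N}e^{-t\dist(x,\partial A)/4}\,dx .
$$
This is $o(t^N)$, and it is $O(t^{N-1})$ for convex $A$. It remains to normalize the two measures.
\end{proof}

\section{The first critical radius}

We return to balls, and ask how the finite configurations of Theorem~\ref{dichotomy} give way to the infinite ones. Let
$$
\mathcal I:=\{R>0\mid S_R\text{ is infinite}\},\qquad R_*:=\inf\mathcal I .
$$
By Lemma~\ref{ends}(c) and Corollary~\ref{largeR}, we have $(N-1)/2\le R_*\le\rho_N$.

If $R_n\to R>0$, then every weak-star limit point of $\mu_{R_n}$ belongs to $\M(\overline B_R)$. Comparison with dilates of $\mu_R$ shows that its energy is at most $I(\mu_R)$. By uniqueness, $\mu_{R_n}\to\mu_R$. Hence $D(\overline B_{R_n})\to D(\overline B_R)$, and the normalized measures $\nu_n$ converge weak-star to $\nu$.

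\begin{theorem}\label{critical}
Let $N\ge4$. The set $\mathcal I$ is closed. For $R<R_*$ the support of $\mu_R$ is a finite union of spheres, and their number tends to infinity as $R\uparrow R_*$.
\end{theorem}

\begin{proof}
Let $R_n\in\mathcal I$ with $R_n\to R$, and let $a_n$ be a flat radius for $R_n$. We may assume that $a_n\to a\in[0,R]$. We show that $a$ is flat for $R$. A superscript $(n)$ refers to the radius $R_n$.

Since $G_\beta$ is lower semicontinuous, $W(a)\le\liminf W^{(n)}(a_n)\le1$. Let $k<j$. Then $G_{s-k}=o(G_\beta)$ at the origin. As $W^{(n)}(a_n)\le1$ and $W(a)\le1$, the contributions to $W_k^{(n)}(a_n)$ and $W_k(a)$ from a small ball about the point of evaluation are uniformly small. Hence $u_k(a)=\lim u_k^{(n)}(a_n)=0$. Finally, $W_{k+1}^{(n)}\to W_{k+1}$ in $L^1(\R^N)$. By (\ref{flux}), $F_k^{(n)}\to F_k$ uniformly on bounded intervals, and so $F_k(a)=0$. Thus $a$ is flat, and $R\in\mathcal I$ by Theorem~\ref{dichotomy}.

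In particular $S_{R_*}$ is infinite. Given $n$, choose $n$ disjoint open intervals that meet $S_{R_*}$. By weak-star convergence, each of them meets $S_R$ when $R$ is close to $R_*$. For $R<R_*$ the set $S_R$ is finite by the definition of $R_*$, and the proof is complete.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item We have shown that $\mathcal I$ contains $R_*$ and $[\rho_N,\infty)$. We do not know whether $\mathcal I=[R_*,\infty)$.
\item For $N=6,10,14,\dots$ the kernel $\ell$ is positive, and the proof of (\ref{ratio}) does not apply. For large $R$, Corollary~\ref{largeR} confines the undetermined part of the support to the layer $a_0\le|x|\le a$, whose width is at most $\rho_N$. We expect that $a_0=a$ in these dimensions too, but we have not proved it.
\end{enumerate}

\end{document}
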